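# Stable non-existence of optimal maps for the Coulomb cost near spherically symmetric densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombo and Stra found radial densities for which four conjectured maps fail to be optimal in three-marginal Coulomb transport. We construct smooth radial densities for which *no* map is optimal. This holds for every number $N\ge3$ of marginals, every dimension $d\ge2$ and every Riesz exponent. Non-existence persists on a whole $L^1$-ball of densities, radial or not. We also show that, for three electrons, the four conjectured maps fail for every positive continuous radial density with finite third moment.

## 1. Introduction

Fix $d\ge2$, $N\ge3$ and $s>0$; the Coulomb case is $s=1$. For $X=(x_1,\dots,x_N)\in(\mathbb R^d)^N$ put
$$C(X)=\sum_{i<j}|x_i-x_j|^{-s}.$$
A *plan* for a probability density $\rho$ on $\mathbb R^d$ is a probability measure $\gamma$ on $(\mathbb R^d)^N$ with all marginals equal to $\rho$. Let $\mathcal K(\rho)$ be the minimum of $\int C\,d\gamma$ over plans. A *Monge plan* is a plan $(\mathrm{id},T_2,\dots,T_N)_\#\rho$ with Borel maps $T_j$. The infimum over Monge plans equals $\mathcal K(\rho)$ [CD]. The question is whether it is attained.

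If $\rho$ is radial and $\mu$ is the law of $|x|$, the *reduced problem* is the transport problem on $(0,\infty)^N$ with marginals $\mu$ and the continuous symmetric cost
$$c(r)=\min\{C(X):|x_i|=r_i\text{ for all }i\}.$$
A reduced plan has a *lift*: choose a minimizing configuration measurably in $r$ and apply a Haar-random element of $O(d)$. Since $C(X)\ge c(|x_1|,\dots,|x_N|)$, lifts of optimal plans are optimal [P1].

For $N=3$, let $a_1<a_2$ cut $(0,\infty)$ into three intervals of $\mu$-mass $1/3$. There are four $\mu$-preserving maps with $T^3=\mathrm{id}$ that send each interval monotonically onto the next. They are called $III$, $IDD$, $DID$ and $DDI$, according to whether they increase or decrease on each interval. Seidl, Gori-Giorgi and Savin [SGS] conjectured that the $DDI$ plan $(\mathrm{id},T,T^2)_\#\mu$ is optimal.

### Previous results

For the Coulomb cost, optimal maps exist when $N=2$ [BDG, CFK] and on the line [CDD].

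*Radial densities.* Colombo and Stra [CS] found a density for which none of the four maps is optimal, and indicated an analogue for $N=4$. Seidl et al. [S+] studied this failure further, analytically and numerically. Bindini, De Pascale and Kausamo [BDK] excluded the four maps for a class of positive densities that includes smooth ones. They require $a_1/a_2>(1+2\sqrt3)/5$ and collinear minimizers along almost all $DDI$ orbits. All these results exclude only finitely many maps. Pass [P1] found optimal plans that are not Monge plans, which does not rule out other optimal plans that are.

*Non-radial densities.* A recent preprint of OpenAI [O] gives, for $N=3$ and all $d\ge2$, $s>0$, a smooth density with no optimal Monge plan. That density is supported in five small balls and is not radial. The proof uses an exact push-forward relation between the five pieces.

### New results

**Theorem 1.** *Let $d\ge2$, $N\ge3$ and $s>0$. There are a radial probability density $\rho_0$ with $\sqrt{\rho_0}\in C_c^\infty(\mathbb R^d)$ and a number $\delta>0$ such that, for every probability density $\rho$ with $\|\rho-\rho_0\|_{L^1}<\delta$:*

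*(a) $\mathcal K(\rho)$ is finite and no Monge plan is optimal;*

*(b) if $\rho$ is radial, no Monge plan is optimal in the reduced problem either.*

This replaces the four maps of [CS, BDK] by all Borel maps. Compared with [O], it covers radial densities, every $N\ge3$, and an open set of densities.

In particular, the densities admitting an optimal map are not dense among probability densities in $L^1$. Convolving $\rho_0$ with a narrow Gaussian gives counterexamples that are radial, real-analytic and strictly positive. Finite Gaussian mixtures are dense, so they contain counterexamples too. The number $\delta$ is not explicit.

The second result shows that the conjectured maps always fail for densities of atomic type.

**Theorem 2.** *Let $N=3$, $d\ge2$ and $s>0$. Suppose that $\mu$ has a continuous positive density on $(0,\infty)$ and that*
$$\liminf_{R\to\infty}R^{s+2}\mu((R,\infty))=0.$$
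*Then none of the maps $III$, $IDD$, $DID$, $DDI$ is optimal in the reduced problem.*

For the Coulomb cost a finite third moment suffices, and hence so does exponential decay.

### Method

We build two families of optimal configurations that share one shell. Splitting the mass of a shared component is the mechanism of Gerolin, Kausamo and Rajala [GKR] for the repulsive harmonic cost, and of [O].

Spherical symmetry adds a difficulty: for $d\ge3$, a map can spread mass by rotating a configuration about the axis through $x_1$. We therefore make one family collinear. For $N=3$ the other family is nearly equilateral. Both regimes were studied in [CS]. Further particles are then inserted near the origin (Sections 2–4).

Stability follows from convergence in measure of the Hessians of the Kantorovich potentials (Section 5). For second-order stability with two marginals and quadratic cost, see [DF].

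We will use one elementary bound, based on the cyclic coupling of [CDD]. Let $x^{(1)}$ denote the first coordinate of $x\in\mathbb R^d$. If every slab $\{z\le x^{(1)}\le z+\ell\}$ has $\rho$-mass less than $1/N$, then
$$\mathcal K(\rho)\le N^2\ell^{-s}.\tag{1}$$
Indeed, take $y$ uniform in $[0,1)$. Let $x_i^{(1)}$ be the quantile of level $y+i/N\pmod 1$ of the law of $x^{(1)}$, and draw the other coordinates from the conditional law. All distances then exceed $\ell$. In particular $\mathcal K(\rho)<\infty$ for every density.

## 2. The reduced cost

Subscripts on $c$ denote partial derivatives. For $r\in(0,\infty)^N$ and $\omega\in(S^{d-1})^N$ let $F_r(\omega)=C(r_1\omega_1,\dots,r_N\omega_N)$.

Call $r$ *regular* if the minimizers of $F_r$ form one $O(d)$-orbit and the kernel of the Hessian at a minimizer is the tangent space of that orbit. Call $r$ *collinear* if it is regular and its minimizing configurations lie on lines through the origin. For regular $r$ with minimizing configuration $X$, put
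$$E(X)=s\sum_i\frac{x_i}{|x_i|^{s+2}},\qquad e(r)=|E(X)|.$$
The function $e$ is well defined and homogeneous of degree $-s-1$.

**Lemma 3.** *Let $r^0$ be regular.*

*(a) All $r$ near $r^0$ are regular and have a minimizing configuration $X(r)$ depending smoothly on $r$. If $r^0$ is collinear, then so are these $r$, and $c(r)=\sum_{i<j}|\sigma_ir_i-\sigma_jr_j|^{-s}$ with fixed signs $\sigma_i$.*

*(b) Suppose $e(r^0)>0$. For $(r,\varepsilon)$ near $(r^0,0)$ with $\varepsilon>0$, the vector $(r,\varepsilon)\in(0,\infty)^{N+1}$ is regular, and it is collinear if $r^0$ is. Moreover*
$$c(r,\varepsilon)=c(r)+\sum_ir_i^{-s}+\varepsilon g(r,\varepsilon),\tag{2}$$
*where $g$ is smooth near $(r^0,0)$ and $g(r,0)=-e(r)$.*

*Proof.* (a) Let $\omega^0$ minimize $F_{r^0}$, and let $k$ be the dimension of its orbit. Take a small disc $\Sigma$ of codimension $k$ through $\omega^0$, transversal to the orbit. For $r$ near $r^0$, every minimizer is close to the orbit. So $O(d)$ moves it to a point of $\Sigma$ close to $\omega^0$.

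By the implicit function theorem, $F_r|_\Sigma$ has exactly one critical point $\omega(r)$ near $\omega^0$. It is smooth in $r$, and the Hessian on $\Sigma$ is positive definite there. The kernel of the full Hessian therefore has dimension at most $k$. It contains the tangent space of the orbit, and nearby orbits have dimension at least $k$. Hence $r$ is regular.

A collinear $\omega^0$ is critical for all $F_r$, since all forces are radial. In that case $\omega(r)=\omega^0$.

(b) Place the new particle at $\varepsilon z$ with $|z|=1$. The cost is $F_r(\omega)+\sum r_i^{-s}+\varepsilon G$, where
$$G=\varepsilon^{-1}\sum_i\big(|x_i-\varepsilon z|^{-s}-r_i^{-s}\big).$$
The function $G$ is smooth across $\varepsilon=0$, where it equals $E(X)\cdot z$. At a minimizer, $z$ minimizes $G$ for the given $\omega$. So as $(r,\varepsilon)\to(r^0,0^+)$, minimizers converge modulo $O(d)$ to $(\omega^0,z^0)$, where $z^0=-E/|E|$.

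On $\Sigma\times S^{d-1}$ the critical point equations are
$$\partial_\omega(F_r+\varepsilon G)=0,\qquad\partial_zG=0.$$
At $(r^0,0,\omega^0,z^0)$ their Jacobian in $(\omega,z)$ is block triangular, with positive definite diagonal blocks $M_1$ and $M_2$. So there is a unique nearby solution, smooth in $(r,\varepsilon)$. This gives (2).

The Hessian on $\Sigma\times S^{d-1}$ is
$$\begin{pmatrix}M_1+o(1)&O(\varepsilon)\\O(\varepsilon)&\varepsilon(M_2+o(1))\end{pmatrix},$$
which is positive definite for small $\varepsilon>0$. Regularity and collinearity follow as in (a). ∎

For $s=1$, the inequality in the next lemma is the criterion of [BDK], in strict form. We need non-degeneracy and all $s$, and convexity gives a short proof.

**Lemma 4.** *Let $r_1<r_2<r_3$ satisfy*
$$r_2(r_3-r_1)^{s+2}>r_3(r_1+r_2)^{s+2}+r_1(r_2+r_3)^{s+2}.$$
*Then $r$ is collinear, and $c(r)=(r_1+r_2)^{-s}+(r_2+r_3)^{-s}+(r_3-r_1)^{-s}$.*

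*Proof.* Let $\ell_{ij}$ be the mutual distances of the numbers $r_1,-r_2,r_3$, and put $k_{ij}=r_ir_j\ell_{ij}^{-s-2}$. Apply the tangent line inequality for $t\mapsto t^{-s/2}$ to the squared distances:
$$F_r(\omega)-\sum_{i<j}\ell_{ij}^{-s}\ge\frac s2\Big(k_{12}|\omega_1+\omega_2|^2+k_{23}|\omega_2+\omega_3|^2-k_{13}|\omega_1-\omega_3|^2\Big).$$
The hypothesis says that $k_{13}^{-1}>k_{12}^{-1}+k_{23}^{-1}$. By Cauchy–Schwarz, the right side is then at least a positive multiple of $|\omega_1+\omega_2|^2+|\omega_2+\omega_3|^2$. This identifies both the minimizers and the kernel of the Hessian. ∎

Put $q=3^{-s/2}$ and $\mathbf 1=(1,1,1)$.

**Lemma 5.** *The vector $\mathbf 1$ is regular, with $c(\mathbf 1)=3q$, $c_1(\mathbf 1)=-sq$ and $e(\mathbf 1)=0$. The numbers $\kappa_1=c_{11}(\mathbf 1)$ and $\kappa_2=c_{12}(\mathbf 1)$ satisfy*
$$\kappa_1<\tfrac12s(s+1)q,\qquad\kappa_2>0.$$
*If $r$ is near $\mathbf 1$ and its entries are not all equal, then $e(r)>0$.*

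*Proof.* We have $\sum_{i<j}|\omega_i-\omega_j|^2=9-|\sum\omega_i|^2$. Convexity gives
$$F_{\mathbf 1}(\omega)\ge3q+\tfrac{sq}6\Big|\sum\omega_i\Big|^2.$$
So the minimizers are the equilateral triangles centred at $0$, and a kernel vector $(\xi_i)$, with $\xi_i\perp\omega_i$, satisfies $\sum\xi_i=0$. Then $\omega_i\mapsto\xi_i$ defines a linear map on the plane of the triangle. Its quadratic form vanishes in three distinct directions, hence identically. The map therefore extends to a skew matrix, which proves regularity.

The value of $c_1$ follows from symmetry and homogeneity. Next, $c(t,1,1)\le q+2(1+t+t^2)^{-s/2}$, with equality at $t=1$. Hence $\kappa_1\le q(s^2/2+s/3)$. Euler's identity $\kappa_1+2\kappa_2=s(s+1)q$ then gives $\kappa_2>0$.

Suppose $e(r)=0$, that is, $\sum\alpha_ix_i=0$ with $\alpha_i=r_i^{-s-2}$. The $x_i$ are pairwise independent, so this is their only linear relation up to a factor. Put $w_{ij}=|x_i-x_j|^{-s-2}$. Criticality says that $\sum_{j\ne i}w_{ij}x_j$ is a multiple of $x_i$ for each $i$. Hence $w_{ij}/(\alpha_i\alpha_j)$ is the same for all pairs.

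The points $y_i=x_i/r_i^2$ satisfy $|y_i-y_j|=|x_i-x_j|/(r_ir_j)$, so they form an equilateral triangle. They also satisfy $\sum|y_i|^sy_i=0$. Thus $0$ is the unique minimizer of the strictly convex function $y\mapsto\sum|y-y_i|^{s+2}$. By symmetry it is equidistant from the $y_i$, so all $r_i$ are equal. ∎

## 3. Two configurations sharing a radius

For a function $u$ of one variable, define the *slack* $\Delta(r)=c(r)-\sum_iu(r_i)$.

A *seed* consists of vectors $P,Q\in(0,\infty)^N$ with $P_1=Q_1$, whose entries form a set $\Lambda$ of $2N-1$ numbers, and a function $u:\Lambda\to\mathbb R$, such that:

- **(S1)** $P$ is collinear, $Q$ is regular, and $e(P)$, $e(Q)$ are positive and different.
- **(S2)** $c_1(P)=c_1(Q)$ and $c_{11}(P)>c_{11}(Q)$.
- **(S3)** For each $j\ge2$ there is $i<j$ with $c_{ij}(Q)\ne0$.
- **(S4)** $\Delta\ge0$ on $\Lambda^N$, with equality exactly at the permutations of $P$ and $Q$.

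**Proposition 6.** *A seed exists for every $N\ge3$.*

*Proof.* **Step 1: a limit problem for $N=3$.** Define $b,\theta\in(0,1)$ by
$$(1+b)^{s+1}=3^{s/2},\qquad\theta=(\sqrt3/2)^s.$$
Then $(1+b)^{-s}=q(1+b)$ and $2^{-s}=q\theta$. We claim that
$$c(1,1,b)>q(4+b-\theta),\qquad\theta b^{-s}>2+2b-\theta,\qquad\theta b^{-s}>3-2\theta.\tag{3}$$

For the first inequality, take a minimizing configuration with $|x_1|=|x_2|=1$ and $|x_3|=b$. Write $\ell_i=|x_i-x_3|$ for $i=1,2$, and $\ell_3=|x_1-x_2|=2\sin\varphi$ with $0<\varphi\le\pi/2$. Then
$$\ell_1\ell_2\le\tfrac12(\ell_1^2+\ell_2^2)\le1+b+2b\cos\varphi.$$
Since $4\sin\varphi(1+\cos\varphi)\le3\sqrt3$, it follows that
$$\ell_1\ell_2\ell_3\le2(1-b)+3\sqrt3\,b<\tfrac{3\sqrt3}2(1+b).$$
For $x\ge z\ge y>0$ one has $x+y-z\ge xy/z$. As $\ell_1\le1+b\le2$, this and the AM–GM inequality give
$$c(1,1,b)+2^{-s}-(1+b)^{-s}\ge\Big(\frac{2\ell_1}{1+b}\Big)^{-s}+\ell_2^{-s}+\ell_3^{-s}>3q.$$
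This is the first inequality in (3).

For the second, note that
$$\theta^2b^{-s}=(3/(4b))^s>3^s(1+b)^{-2s}=(1+b)^2.$$
Hence $\theta b^{-s}>2b+1/\theta\ge2b+2-\theta$.

The third follows from the second if $b\ge1/2$. If $b<1/2$, AM–GM gives $\theta b^{-s}+2\theta\ge3(3\sqrt3/(8b))^{s/3}>3$.

Now set $c(r,r',\infty)=(r+r')^{-s}$, and let $c=0$ when at least two entries are infinite. For a parameter $m$, put
$$u(1)=q,\qquad u(b)=q(b+m),\qquad u(\infty)=-qm.$$
The slack vanishes at $(1,1,1)$ and $(1,b,\infty)$. The other values are listed below. For $(b,b,1)$ we use $|x_i-x_j|\le r_i+r_j$.

| triple | $\Delta/q$ |
|---|---|
| $(1,1,\infty)$ | $m-2+\theta$ |
| $(1,1,b)$ | $c(1,1,b)/q-2-b-m$ |
| $(b,b,\infty)$ | $\theta b^{-s}-2b-m$ |
| $(b,b,1)$ | at least $\theta b^{-s}+1-2m$ |
| $(b,b,b)$ | $3(b^{-s}-b-m)$ |
| $(1,\infty,\infty)$ | $2m-1$ |
| $(b,\infty,\infty)$ | $m-b$ |
| $(\infty,\infty,\infty)$ | $3m$ |

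At $m=2-\theta>1$ the first entry is zero, and all the others are positive by (3). Fix $m$ slightly larger, so that all entries are positive.

**Step 2: a seed for $N=3$.** For small $h>0$ put
$$Q=(1+h,\,1+2h,\,1-3h),\qquad P=(1+h,\,b_h,\,R),\qquad R=1/h,$$
with $b_h$ to be chosen. By Lemma 4, $(t,t',R)$ is collinear for $(t,t')$ near $(1,b)$ and $R$ large, and
$$c(t,t',R)=(t+t')^{-s}+(t+R)^{-s}+(R-t')^{-s}.$$
Since $c_1(Q)\to-sq=-s(1+b)^{-s-1}$ as $h\to0$, we can choose $b_h\to b$ with $c_1(P)=c_1(Q)$. Moreover
$$c_{11}(P)\to\frac{s(s+1)q}{1+b}>\kappa_1,\qquad e(P)\to s(b^{-s-1}-1)>0.\tag{4}$$
Together with Lemma 5, this gives (S1)–(S3).

Let $\psi(t)=q-sq(t-1)+\frac12(\kappa_1-\kappa_2)(t-1)^2$. Taylor's formula gives
$$c(r)-\sum_i\psi(r_i)=\frac{\kappa_2}2\Big(\sum_i(r_i-1)\Big)^2+O(|r-\mathbf 1|^3).\tag{5}$$
Set $u=\psi$ at $Q_1$ and $Q_2$, and $u(R)=-qm$. Define $u(Q_3)$ and $u(b_h)$ by $\Delta(Q)=\Delta(P)=0$. Then $u(Q_3)=\psi(Q_3)+O(h^3)$ and $u(b_h)\to q(b+m)$. We check (S4) for small $h$.

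- Three numbers from $\{1,2,-3\}$, with repetition allowed, sum to zero only if they are distinct. By (5), triples of entries of $Q$ have positive slack unless they are permutations of $Q$.
- Let $f(t)=c(t,b_h,R)-\psi(t)$. Then $f'(Q_1)=c_1(Q)-\psi'(Q_1)=O(h^2)$. By (4), $f''$ is bounded below by a positive constant near $1$. So $\Delta(Q_j,b_h,R)=f(Q_j)-f(Q_1)+O(h^3)>0$ for $j=2,3$.
- Up to order, every remaining triple other than $P$ converges to a triple in the table. Its slack therefore has a positive limit.

**Step 3: from $N$ to $N+1$.** Let $(P,Q,u)$ be a seed. For small $\varepsilon>0$ choose $\{\varepsilon_P,\varepsilon_Q\}=\{\varepsilon,2\varepsilon\}$ so that $(\varepsilon_P-\varepsilon_Q)(e(P)-e(Q))>0$. Put
$$\hat P=(P^\varepsilon,\varepsilon_P),\qquad\hat Q=(Q,\varepsilon_Q).$$
Here $P^\varepsilon$ differs from $P$ only in its second entry, by $O(\varepsilon)$, and is chosen so that $c_1(\hat P)=c_1(\hat Q)$. This is possible by (2) and the implicit function theorem, because $c_{12}(P)\ne0$ by Lemma 3(a).

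The inequality in (S2) persists by (2). Property (S1) follows from Lemma 3(b), since
$$e(\hat P)=s\varepsilon_P^{-s-1}+O(1),\qquad e(\hat Q)=s\varepsilon_Q^{-s-1}+O(1).$$
For (S3), the old non-zero mixed derivatives stay non-zero, and $c_{i,N+1}(\hat Q)\to-\partial_ie(Q)$. These limits are not all zero, because $\sum_iQ_i\partial_ie(Q)=-(s+1)e(Q)\neq0$.

Let $\bar e=(e(P)+e(Q))/2$ and fix a large $\lambda$. On the new radii put $\hat u(t)=N\lambda-\bar et$. On the old radii put $\hat u(t)=u(t)+t^{-s}-\lambda$, where $u(P_2^\varepsilon)$ means $u(P_2)$. By (2), we can change $\hat u(P_2^\varepsilon)$ and $\hat u(Q_2)$ by $O(\varepsilon)$ so that the new slack $\hat\Delta$ vanishes at $\hat P$ and $\hat Q$.

Tuples with no new radius have positive slack because $\lambda$ is large. Tuples with at least two new radii have cost at least $(4\varepsilon)^{-s}$, so their slack is positive for small $\varepsilon$. A tuple with exactly one new radius has the slack of its old part, up to $O(\varepsilon)$. This leaves only $(P^\varepsilon,\varepsilon_Q)$ and $(Q,\varepsilon_P)$. Subtract $\hat\Delta(\hat P)=0$ from the slack of the first and $\hat\Delta(\hat Q)=0$ from that of the second. By (2), both slacks equal
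$$\tfrac12(\varepsilon_P-\varepsilon_Q)(e(P)-e(Q))+O(\varepsilon^2)>0.$$
This proves (S4). ∎

## 4. The density $\rho_0$

Fix a seed and write $a=P_1=Q_1$.

**Proposition 7.** *There are a compact interval $I$ with $a$ in its interior, and smooth curves $P(t)$, $Q(t)$ on $I$ through $P$ and $Q$, with $P_1(t)=Q_1(t)=t$ and the following properties.*

*(i) No $P_j'$ or $Q_j'$ vanishes. The intervals $I$, $P_j(I)$, $Q_j(I)$, $j\ge2$, are disjoint. Call their union $J$.*

*(ii) The function $u$ extends smoothly to a neighbourhood of $J$, with $\Delta\ge0$ near $J^N$. The zeros of $\Delta$ in $J^N$ are exactly the permutations of the $P(t)$ and $Q(t)$.*

*(iii) The kernel of $D^2\Delta(P(t))$ is spanned by $P'(t)$.*

*(iv) The boxes $\prod_jP_j(I)$ and $\prod_jQ_j(I)$ lie in the neighbourhoods of $P$ and $Q$ given by Lemma 3(a).*

*Proof.* Suppose that a curve $r(t)$ with $r_1(t)=t$ satisfies
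$$u'(r_j(t))=c_j(r(t))\quad\text{for all }j,\tag{6}$$
and that $v=r'(t)$ has no zero entry. Then $\nabla\Delta=0$ along the curve, so $D^2\Delta\,v=0$. The off-diagonal entries of $D^2\Delta$ are the $c_{ij}$. Hence, for $w_i=v_iy_i$,
$$D^2\Delta(w,w)=-\sum_{i<j}c_{ij}v_iv_j(y_i-y_j)^2.\tag{7}$$
Call $v$ *admissible* if it has no zero entry and the right side of (7) is positive for all non-constant $y$. If $r'(a)$ is admissible, then $\Delta$ is strictly convex in $(r_2,\dots,r_N)$ near $r(a)$. So near $r(a)$ it attains its minimum exactly on the curve.

We construct an admissible $v$ at $Q$ one entry at a time, starting from $v_1=1$. Suppose that the part of (7) with $i<j\le k$ is positive definite modulo constants on $\mathbb R^k$. By (S3), a small perturbation of $v_1,\dots,v_k$ ensures that
$$\chi=\sum_{i\le k}c_{i,k+1}v_i\ne0.$$
Put $v_{k+1}=-\tau\chi$. This adds $\tau$ times a fixed quadratic form. On the kernel $y_1=\dots=y_k$ of the previous form, the fixed form equals $\chi^2(y_1-y_{k+1})^2$. So for small $\tau>0$ the sum is positive definite modulo constants on $\mathbb R^{k+1}$.

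At the end rescale $v$ so that $v_1=1$. Put $Q(t)=Q+(t-a)v$, and extend $u$ near each $Q_j$ by (6). Then $u''(a)\le c_{11}(Q)<c_{11}(P)$.

At $P$, normalize $\sigma_1=1$. By Lemma 3(a), $c_{ij}(P)=-\sigma_i\sigma_j|c_{ij}(P)|\ne0$ for $i\ne j$. So $v$ is admissible at $P$ whenever all $\sigma_jv_j$ are positive. Put $P_j(t)=P_j+\tau\sigma_j(t-a)$ for $j\ge3$. By (S2) and the implicit function theorem, the equation $c_1(P(t))=u'(t)$ defines $P_2(t)$. Differentiating it gives
$$|c_{12}(P)|\,\sigma_2P_2'(a)=c_{11}(P)-u''(a)-\tau\sum_{j\ge3}|c_{1j}(P)|.$$
This is positive for small $\tau>0$, so $P'(a)$ is admissible. Extend $u$ near $P_2,\dots,P_N$ by (6).

Near the points of $\Lambda^N$ that are not permutations of $P$ or $Q$, the slack is positive by (S4). It remains to take $I$ small. ∎

Define the compact sets
$$A_1=\{|x|\in I\},\qquad B_j=\{|x|\in P_j(I)\},\qquad A_j=B_j\cup\{|x|\in Q_j(I)\}\quad(j\ge2),$$
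$$\mathcal A=A_1\times\dots\times A_N,\qquad\mathcal B=A_1\times B_2\times\dots\times B_N.$$
The $A_j$ are disjoint, so $C$ is smooth near $\mathcal A$. The set $\mathcal B$ is open and closed in $\mathcal A$.

Put $U(x)=u(|x|)$ and, with $r_i=|x_i|$,
$$\Phi(X)=C(X)-\sum_iU(x_i)=\big[C(X)-c(r)\big]+\Delta(r)\ge0.\tag{8}$$
Let $\Gamma=\{X\in\mathcal A:\Phi(X)=0\}$ and $H=D^2\Phi$.

Define a function $\upsilon$ on $J$ by $\upsilon(P_j(t))=P_j'(t)$ and $\upsilon(Q_j(t))=Q_j'(t)$. The two definitions agree on $I$. Then $V(x)=\upsilon(|x|)x/|x|$ is a smooth, nowhere vanishing radial vector field on $\bigcup A_j$.

**Lemma 8.** *There are $L,\eta>0$ such that, for every $X\in\Gamma$:*

*(a) $(\Xi x_1,\dots,\Xi x_N)\in\ker H(X)$ for every skew matrix $\Xi$;*

*(b) some $W\in\ker H(X)$ satisfies $|W|\le L$ and $W_i-V(x_i)\perp x_i$ for all $i$;*

*(c) if $X\in\mathcal B$, every $W$ with $H(X)(W,W)\le2\eta|W|^2$ satisfies $|W|\le L|W_1|$.*

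*Proof.* The set $\Gamma$ consists of the $O(d)$-orbits of $X(P(t))$ and $X(Q(t))$, and $\nabla\Phi=0$ on it. Differentiating along rotations gives (a). Differentiating in $t$ gives (b).

For (c), by compactness it suffices to show that $H(X)(W,W)=0$ and $W_1=0$ imply $W=0$. Both terms on the right of (8) are smooth and non-negative near $X$, and vanish at $X$. So $W$ lies in the kernel of both Hessians.

By Proposition 7(iii), the radial components of $W$ form a multiple of $P'(t)$. They vanish, since $W_1=0$. Thus $W$ is tangent to the product of spheres, and regularity gives $W_i=\Xi x_i$ for a skew matrix $\Xi$. All $x_i$ are multiples of $x_1$ and $\Xi x_1=0$, so $W=0$. ∎

Choose probability densities $\alpha,\beta$ with smooth square roots, compactly supported in the interior of $I$, with $\beta>0$ on $\operatorname{supp}\alpha$. For $0<p<1/2$, let $\rho_0$ be the radial density under which $|x|$ has law
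$$\frac1N\sum_{j=1}^N\big[p\,(P_j)_\#\alpha+(1-p)\,(Q_j)_\#\beta\big].$$
Then $\sqrt{\rho_0}$ is smooth and supported in the interior of $\bigcup A_j$, and $\rho_0(A_j)=1/N$. There are $m_0,M_0>0$, independent of $p$, such that
$$\rho_0>m_0\ \text{ on }\{|x|\in\operatorname{supp}\alpha\},\qquad\rho_0\le M_0p\ \text{ on }B_2.$$
The constant $L$ is also independent of $p$. Fix $p$ so small that
$$4NM_0\,p\,L^d<m_0.\tag{9}$$

Let $\gamma_0$ be the lift of the symmetrization of $pP_\#\alpha+(1-p)Q_\#\beta$. It is a plan for $\rho_0$ on which $\Phi=0$. By (8) it is optimal, and every optimal plan for $\rho_0$ is concentrated on permutations of points of $\Gamma$.

## 5. Proof of Theorem 1

Let $\mathcal B^*$ be the set obtained from $\mathcal B$ by permuting the last $N-1$ entries in all possible ways.

Suppose that the theorem fails for every $\delta$. We claim that there are then densities $\rho_n\to\rho_0$ in $L^1$, optimal plans $\gamma_n$, Borel sets $S_n$ and Borel maps $\mathbf T_n:S_n\to(\mathbb R^d)^{N-1}$ with
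$$\gamma_n|_{\mathcal B^*}=(\mathrm{id},\mathbf T_n)_\#(\mathbb 1_{S_n}\rho_n).\tag{10}$$
If (a) fails, take an optimal Monge plan. If (b) fails, take the lift of an optimal reduced Monge plan. In that lift $|x_1|$ determines all the radii, and hence membership in $\mathcal B^*$. On $\mathcal B^*$ the minimizing configurations are collinear by Proposition 7(iv), so $x_1$ and the radii determine them. Thus (10) holds in both cases.

We derive a contradiction. Below, $K$ denotes constants independent of $n$.

**Step 1: convergence of the plans.** The symmetric measure $\prod_i\min(1,\rho_n/\rho_0)(x_i)\,\gamma_0$ has marginal $\rho_n'\le\min(\rho_n,\rho_0)$, and its mass tends to $1$. For fixed $\tau\in(0,1)$, the non-negative remainder $\rho_n-(1-\tau)\rho_n'$ therefore tends to $\tau\rho_0$ in $L^1$.

For large $n$, (1) applies to the normalized remainder, with $\ell$ depending only on $\rho_0$ and $N$. Adding the two couplings gives
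$$\limsup_n\mathcal K(\rho_n)\le\mathcal K(\rho_0)+\tau N^2\ell^{-s}.$$
Let $\tau\to0$. By tightness and lower semicontinuity, a subsequence of $\gamma_n$ converges weakly to an optimal plan $\gamma$ for $\rho_0$.

**Step 2: potentials.** Restrict $\gamma_n$ to the permutations of points of $\mathcal A$, and reorder each configuration so that it lies in $\mathcal A$. Call the resulting measure $\pi_n$. The plan $\gamma$ is concentrated on permutations of points of $\Gamma\cap\operatorname{int}\mathcal A$. Hence
$$\pi_n(\mathcal A)\to1,\qquad\int\operatorname{dist}(X,\Gamma)\,d\pi_n\to0.\tag{11}$$
The $i$-th marginal $f_{n,i}$ of $\pi_n$ is at most $N\rho_n\mathbb 1_{A_i}$. Comparing masses shows that $f_{n,i}\to f_i:=N\rho_0\mathbb 1_{A_i}$ in $L^1$.

The measure $\pi_n$ is optimal for its own marginals. Otherwise we could substitute a cheaper measure for the corresponding part of $\gamma_n$ and symmetrize, obtaining a cheaper plan for $\rho_n$.

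We apply Kantorovich duality for a continuous cost on a product of compact spaces [Ke], and take successive $C$-transforms. Since the $A_i$ are disjoint, the $N$ potentials form one function $U_n$ on $\bigcup A_i$. It satisfies
$$\Phi_n(X):=C(X)-\sum_iU_n(x_i)\ge0\ \text{ on }\mathcal A,\qquad\Phi_n=0\quad\pi_n\text{-a.e.},$$
and $U_n(x_i)$ is the minimum of $C(X)-\sum_{j\ne i}U_n(x_j)$ over the other variables. So in the interior of $A_i$ we have $|\nabla U_n|\le K$ and, as distributions, $D^2U_n\le K\,\mathrm{Id}$.

By Alexandrov's theorem, $U_n$ has a second-order Taylor expansion almost everywhere. Let $\Theta_n\ge-K\,\mathrm{Id}$ be the pointwise Hessian of $U-U_n$. The distributional Hessian of $U-U_n$ is $\Theta_n\,dx$ plus a non-negative singular part.

The marginals of $\pi_n$ are absolutely continuous. So at $\pi_n$-almost every $X$, the conditions for an interior minimum of $\Phi_n$ give
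$$\nabla(U_n-U)(x_i)=\nabla_{x_i}\Phi(X),\qquad H_n(X):=H(X)+\operatorname{diag}\big(\Theta_n(x_i)\big)\ge0.\tag{12}$$

**Step 3: a one-sided bound.** Since $\nabla\Phi=0$ on $\Gamma$, (11) and (12) give $\int|\nabla(U_n-U)|f_{n,i}\,dx\to0$. Hence $\nabla(U_n-U)\to0$ boundedly and in measure on $\{f_i>0\}$.

Let $Y$ be a smooth vector field. The function $f_i\geq0$ is smooth with compact support in $\operatorname{int}A_i$, and $\nabla f_i=0$ wherever $f_i=0$. Therefore
$$\int\Theta_n(Y,Y)f_i\,dx\le\int\nabla(U_n-U)\cdot\operatorname{div}(f_i\,Y\otimes Y)\,dx\longrightarrow0.$$

Put $\tilde\pi_n=\prod_i\min(1,f_i/f_{n,i})(x_i)\,\pi_n$. Its mass tends to $1$, and its $i$-th marginal is at most $f_i$. Since $\Theta_n\ge-K\,\mathrm{Id}$, we obtain
$$\limsup_n\int\Theta_n(Y,Y)(x_i)\,d\tilde\pi_n\le0.\tag{13}$$
Taking constant fields $Y$ shows that $\int\|H_n\|\,d\tilde\pi_n$ is bounded.

**Step 4: convergence of the Hessians.** We prove that
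$$\int\|\Theta_n(x_i)\|\,d\tilde\pi_n\to0\quad\text{for every }i.\tag{14}$$
We use the inequality $|H_nW|^2\le\|H_n\|\,H_n(W,W)$, which holds because $H_n\ge0$.

First take $W=(\Xi x_1,\dots,\Xi x_N)$ with $\Xi$ skew. By Lemma 8(a) and (11), $\int|HW|\,d\tilde\pi_n\to0$. By (12) and (13), $\int H_n(W,W)\,d\tilde\pi_n\to0$. Cauchy–Schwarz gives $\int|H_nW|\,d\tilde\pi_n\to0$, and so
$$\int|\Theta_n(x_i)\,\Xi x_i|\,d\tilde\pi_n\to0.$$
Let $\Pi_x$ be the orthogonal projection onto $x^\perp$. Every $w\perp x$ equals $\Xi x$ for $\Xi=(wx^T-xw^T)/|x|^2$. Using a basis of skew matrices, we conclude that
$$\zeta_n(X):=\operatorname{dist}(X,\Gamma)+\sum_i\|\Theta_n(x_i)\Pi_{x_i}\|$$
satisfies $\int\zeta_n\,d\tilde\pi_n\to0$.

It remains to treat the radial direction. Given $X$ satisfying (12), take a nearest point of $\Gamma$ and the vector $W$ of Lemma 8(b) at that point. Put $\tilde W_i=V(x_i)+\Pi_{x_i}W_i$. Then $|\tilde W-W|$ and $|H(X)\tilde W|$ are $O(\operatorname{dist}(X,\Gamma))$. Since $\Theta_n$ is symmetric,
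$$H_n\tilde W=\big(\Theta_n(x_i)V(x_i)\big)_i+O(\zeta_n),$$
$$0\le H_n(\tilde W,\tilde W)\le g_n(X):=\sum_i\Theta_n(V,V)(x_i)+K\zeta_n.$$
By (13), $\int g_n\,d\tilde\pi_n\to0$. We also have the pointwise bound
$$|\Theta_n(x_i)V(x_i)|\le K\zeta_n+(\|H_n\|g_n)^{1/2}.$$
The integral of the right side tends to zero by Cauchy–Schwarz. As $V$ is radial and bounded away from zero, (14) follows.

**Step 5: Lipschitz pieces.** Let $\mathcal G_n$ be the set of zeros $X\in\operatorname{int}\mathcal B$ of $\Phi_n$ with two properties:

- $U_n$ has a second-order expansion at each $x_i$;
- $\|H_n(X)-H(X^*)\|\le\eta$ for some $X^*\in\Gamma\cap\mathcal B$.

By (11), (14) and $(\pi_n-\tilde\pi_n)(\mathcal A)\to0$, we have $\pi_n(\mathcal B\setminus\mathcal G_n)\to0$.

Let $X\in\mathcal G_n$, and let $X'=X+W$ be another zero of $\Phi_n$. If $X'$ is close enough to $X$, the Taylor expansion gives $H_n(X)(W,W)\le\eta|W|^2$. Lemma 8(c) at $X^*$ then yields
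$$|X'-X|\le L|x_1'-x_1|.\tag{15}$$
For $k\in\mathbb N$, consider the $X\in\mathcal G_n$ for which (15) holds for all zeros $X'$ with $|X'-X|<1/k$. These sets are relatively closed in $\mathcal G_n$ and cover it. Cut the $k$-th set into Borel pieces of diameter less than $1/k$. This covers $\mathcal G_n$ by countably many Borel pieces, on each of which $X$ is an $L$-Lipschitz function of $x_1$.

**Step 6: the contradiction.** Under $\gamma$, almost every configuration has radii $P(t)$ or $Q(t)$, up to order. The first case occurs exactly when one of its points lies in $B_2$. This has probability $N\rho_0(B_2)=p$, and it forces $t\in\operatorname{supp}\alpha$ almost surely. The event $x_1\in B_2\cup\dots\cup B_N$ is part of the first case and has probability $(N-1)p/N$. Therefore the open set
$$\mathcal O=\{X\in\operatorname{int}\mathcal B^*:\rho_0(x_1)>m_0\}$$
has $\gamma(\mathcal O)=p/N$, and $\liminf_n\gamma_n(\mathcal O)\ge p/N$.

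Reordering in (10) gives, after discarding a null set, a Borel map $Z=Z^{(n)}:S_n\to\mathcal B$ with
$$Z_1(x)=x,\qquad Z_\#(\mathbb 1_{S_n}\rho_n)\le\pi_n.$$
The sets $\{\rho_n(x_1)<\rho_0(x_1)/2\}$ and $\{\rho_n(x_2)>2\rho_0(x_2)\}$ each have $\pi_n$-measure at most $2N\|\rho_n-\rho_0\|_{L^1}$. So for large $n$, the points $x\in S_n$ satisfying
$$Z(x)\in\mathcal G_n,\qquad\rho_n(x)\ge m_0/2,\qquad\rho_n(Z_2(x))\le2M_0p$$
form a set of positive Lebesgue measure.

By Step 5, this set contains a compact set $S$ with $|S|>0$ on which $Z_2$ is $L$-Lipschitz. Then
$$\frac{m_0}2|S|\le\rho_n(S)\le\pi_n\{x_2\in Z_2(S)\}\le N\rho_n(Z_2(S))\le2NM_0\,p\,L^d|S|.$$
This contradicts (9), and Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

The reduced problem has finite value by (1). We use the standard monotonicity property [P2; see also CS, §2.3]: for a continuous cost and an optimal plan of finite cost, exchanging some coordinates between two points of the support cannot decrease the sum of their costs.

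For each of the four maps, the support of the plan contains all orbits $(r_1,r_2,R)=(r_1,Tr_1,T^2r_1)$ with $0<r_1<a_1$.

**The maps $III$, $IDD$, $DID$.** As $R\to\infty$, the pair $(r_1,r_2)$ tends to $(a_1,a_2)$, $(0,a_1)$ and $(0,a_2)$ respectively. So the orbits with large $R$ lie in a box
$$(0,t_1]\times[t_2,a_2]\times[R_0,\infty),\qquad t_1<t_2.$$
For large $R_0$, Lemma 4 applies throughout this box. In the variables $y=(r_1,-r_2,R)$, the cost there is $\sum_{i<j}|y_i-y_j|^{-s}$, whose mixed second derivatives are all negative.

For each of the three maps, two distinct orbits give points $y,y'$ that are not ordered coordinatewise. Replacing them by their coordinatewise minimum and maximum strictly lowers the total cost. So these maps are not optimal.

**The map $DDI$.** Write $a=a_1$. We first expand $c$ near $(a,a,R)$.

At any minimizing triple, a positive combination of $x_2$ and $x_3$ is a multiple of $x_1$. So the triple lies in a plane through $0$, and $c$ does not depend on $d\ge2$. Hence $c(r)$ is the minimum of
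$$\sum_{i<j}(G_{ii}+G_{jj}-2G_{ij})^{-s/2}$$
over positive semidefinite $3\times3$ matrices $G$ with $G_{ii}=r_i^2$. This expression is convex in $G$, and strictly convex when the diagonal is fixed. Therefore $c$ is a convex function of $(r_1^2,r_2^2,r_3^2)$, and the minimizing Gram matrix is unique.

By uniqueness, the minimizer for $(a,a,R)$ is symmetric. In suitable planar coordinates,
$$x_{1,2}=a(-\sin\varphi,\pm\cos\varphi),\qquad x_3=(R,0),\qquad|\varphi|<\pi/2.$$
Its cost is $(2a\cos\varphi)^{-s}+2(R^2+a^2+2aR\sin\varphi)^{-s/2}$. Minimality forces $\varphi\ge0$, and $\varphi\to0$ as $R\to\infty$.

Freezing these directions gives a smooth upper bound for $c(\cdot,\cdot,R)$ that is exact at $(a,a)$. Its first and second derivatives near $(a,a)$ are bounded uniformly for large $R$. Convexity in the squared radii gives the matching lower bound by the tangent plane in those variables. So, uniformly for large $R$,
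$$c(r_1,r_2,R)=c(a,a,R)-\phi(R)(r_1+r_2-2a)+O\big(|r_1-a|^2+|r_2-a|^2\big),\tag{16}$$
where
$$\phi(R)=\frac{s}{(2a)^{s+1}\cos^s\varphi}+\frac{s(a+R\sin\varphi)}{(R^2+a^2+2aR\sin\varphi)^{s/2+1}}\ge\frac s{(2a)^{s+1}}+\frac{sa}{(R+a)^{s+2}}.\tag{17}$$

The $DDI$ orbits satisfy $r_1<a<r_2$ and
$$\mu((r_1,a))=\mu((a,r_2))=\mu((R,\infty)).$$
Suppose that the map is optimal. Exchange the first coordinates of two orbits $(r_1,r_2,R)$ and $(r_1',r_2',R')$, and let $R'\to\infty$. Since $r_1',r_2'\to a$, we get
$$c(r_1,r_2,R)+(2a)^{-s}\le c(a,r_2,R)+(r_1+a)^{-s}.$$
By (16) and (17), for large $R$ this gives
$$\frac{sa\,(a-r_1)}{(R+a)^{s+2}}\le K\big((a-r_1)^2+(r_2-a)^2\big),$$
with $K$ independent of $R$.

The density of $\mu$ is continuous and positive at $a$, so $a-r_1$ and $r_2-a$ are both comparable to $\mu((R,\infty))>0$. Hence $R^{s+2}\mu((R,\infty))$ is bounded below by a positive constant for all large $R$. This contradicts the hypothesis. ∎
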